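\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,bbm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
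\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem*{Example}{Example}

\begin{document}

\title{Exponential torsion for the modular Yangian $Y_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y_n$ be the Yangian of $\gl_n$, with $n\geq 3$. We prove that there is a constant $c>0$ such that, for every prime $p$ between $l$ and $e^{cl}$, some finite dimensional simple $Y_n$-module of level $l$, with integer parameters between $0$ and $l$, becomes reducible modulo $p$. It follows that Lusztig's multiplicity formula for $\gl_N$ with a nilpotent $p$-character fails for all primes between $N^2$ and an exponential function of the size of the third largest Jordan block.
\end{abstract}

\maketitle

\section{Introduction}
Yangians enter the modular representation theory of Lie algebras through finite $W$-algebras. Let $\chi$ be a nilpotent $p$-character of $\gl_N$ with $n$ Jordan blocks. Premet \cite{Pre02} showed that the reduced enveloping algebra $U_\chi(\gl_N)$ is Morita equivalent to a restricted finite $W$-algebra. Building on \cite{BK06,BT18}, Goodwin and Topley \cite{GT21} identified this algebra with a quotient of a shifted Yangian $Y_n(\sigma)\subseteq Y_n$. The rank of this Yangian is governed by $n$, however large $N$ may be.

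Lusztig \cite[13.17]{Lus97} proposed a formula, in which $p$ does not appear, for the multiplicities of simple $U_\chi(\gl_N)$-modules in baby Verma modules. It holds when $p$ is large enough compared with $N$. For $\chi=0$ this rests on \cite{AJS94}, and in general it is due to Bezrukavnikov and Mirkovi\'c \cite{BM13}; see also \cite{BL23}. Williamson \cite{Wil17} discovered that for $\chi=0$ the bound on $p$ must grow at least exponentially with $N$. In that case the number of Jordan blocks is $N$, so it grows too.

With two Jordan blocks the picture is quite different. For Jordan type $(l,l)$, Chang, Hu and Topley \cite{CHT24} proved that the simple modules come from tensor products of evaluation modules for $Y_2$, and obtained a dimension formula valid in every characteristic. Arbitrary two-row types were treated for $p\gg0$ in \cite{DNY24}. Modular Yangians of higher rank were studied in \cite{Kal20}, and their simple modules have recently been classified in \cite{CHH26}, where reduction modulo $p$ is a basic tool. This leaves a natural question. Once $p$ exceeds $N$ and the size of the parameters, are the exceptional primes bounded in terms of $n$ alone?

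We show that the answer is no for every $n\geq3$, and that three Jordan blocks already produce exponentially large exceptional primes. We know of no earlier failure of Lusztig's formula with $p>N$ and a bounded number of blocks. Our results are the following; $c>0$ is an absolute constant.
\begin{enumerate}
\setlength{\itemsep}{6pt}
\item Theorem~\ref{T:drop} attaches to a sequence $\bk\in\{1,2,3\}^M$ an explicit highest weight for $Y_3$, of level at most $11M$, and a number $I(\bk)$ which counts lattice paths. If $I(\bk)\neq0$, then the simple module is smaller than in characteristic zero at every prime $p>5M+1$ dividing $I(\bk)$.
\item Theorem~\ref{T:yangian} shows that, for $n\geq3$ and \emph{every} prime $l<p<e^{cl}$, some finite dimensional simple $Y_n$-module of level $l$, with integer parameters in $[0,l]$, is smaller in characteristic $p$ than in characteristic zero.
\item Theorem~\ref{T:lusztig} shows that, if the third largest Jordan block of $\chi$ has size $l$, then Lusztig's formula for $U_\chi(\gl_N)$ fails at \emph{every} prime $N^2<p<e^{cl}$.
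\end{enumerate}
For a concrete instance of (1), take $M=18$. It gives a simple module for $\gl_{441}$, with $p$-character of Jordan type $(147,147,147)$, whose dimension is exceptional at $p=1597$.

The strategy is due to Williamson \cite{Wil17}: find an intersection form of rank one whose value is a number from Schubert calculus, and arrange for it to be an entry of a product of $2\times2$ matrices. His construction brings in new strands at each step, and so needs unbounded rank. What is new here is a construction in rank two. It was suggested by the graded quiver varieties of \cite{Nak01,Var00}, but the proof is algebraic. It uses modules with Gelfand--Tsetlin bases in the style of \cite{NT98}, and the shuffle formulas and wheel conditions of \cite{FO98,FT11}. Selberg's theorem on expanders lets us reach every prime.

Section~\ref{S:form} gives a formula for the Shapovalov form of a shifted Yangian. Section~\ref{S:family} evaluates it for our family of highest weights. In Section~\ref{S:yangian} we choose the sequence $\bk$ and prove (2). Section~\ref{S:gl} transfers the result to $\gl_N$.\vspace{4pt}

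\emph{We write $\kk$ for an algebraically closed field of characteristic $p>0$.}

\section{Shifted Yangians}\label{S:form}

\subsection{Highest weight modules}
Let $K$ be a field and $\sigma=(\sigma_1,\dots,\sigma_{n-1})\in\ZZ_{\geq0}^{n-1}$. The \emph{shifted Yangian} $Y_n(\sigma)$ is the subalgebra of the Yangian $Y_n$ over $K$ generated by the Drinfeld generators $d_i^{(r)}$, $f_i^{(r)}$ with $r>0$, and $e_i^{(r)}$ with $r>\sigma_i$. Thus $Y_n(0)=Y_n$. Put $d_i(u)=\sum_{r\geq0}d_i^{(r)}u^{-r}$, with $d_i^{(0)}=1$, and $d_i(u)^{-1}=\sum_{r\ge0} d_i'^{(r)}u^{-r}$. By \cite{BK06} and \cite[Theorem 4.3]{BT18}, the $d_i^{(r)}$ commute and
\begin{align}
[e_i^{(r)},f_j^{(s)}]&=-\delta_{ij}\sum_{t=0}^{r+s-1}d_i'^{(t)}d_{i+1}^{(r+s-1-t)},\label{e:ef}\\
[d_i^{(r)},f_j^{(s)}]&=(\delta_{i,j+1}-\delta_{ij})\sum_{t=0}^{r-1}f_j^{(r+s-1-t)}d_i^{(t)}.\label{e:df}
\end{align}
The algebra is graded by $\ZZ^n$, with $\deg e_i^{(r)}=-\deg f_i^{(r)}=\alpha_i:=\varepsilon_i-\varepsilon_{i+1}$. It has a triangular decomposition into the subalgebras generated by the $f$'s, the $d$'s and the $e$'s.

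Let $\lambda=(\lambda_1(u),\dots,\lambda_n(u))$ with $\lambda_i(u)\in1+u^{-1}K[[u^{-1}]]$. There is a unique graded simple module $L_K(\lambda)$ generated by a vector $v$ of degree $0$ such that $e_i^{(r)}v=0$ and $d_i(u)v=\lambda_i(u)v$. We denote its component of degree $-\beta$ by $L_K(\lambda)_\beta$. We say that $\lambda$ has \emph{level} $l$ and \emph{parameters} $\gamma_{i,k}$ if $\lambda_i(u)=\prod_{k=1}^l(1+\gamma_{i,k}u^{-1})$ for all $i$.

It is convenient to index the generators by polynomials in a variable $x$. Extend linearly the notation
\[
e_i[x^k]:=e_i^{(\sigma_i+k+1)},\qquad f_i[x^k]:=f_i^{(k+1)},
\]
and put $h_i(u):=u^{\sigma_i}d_i(u)^{-1}d_{i+1}(u)$. Define
\[
\zeta_{ii}(w):=\frac{w+1}{w},\qquad \zeta_{i+1,i}(w):=w,\qquad \zeta_{i,i+1}(w):=1-w,
\]
and $\zeta_{ij}:=1$ for $|i-j|>1$. Let $\phi_{ij}(w):=\zeta_{ij}(w)/\zeta_{ji}(-w)$. Relation \eqref{e:df} says that $d_i(u)f_j[g]=f_j[g\cdot\frac{u-x+\delta_{i,j+1}-\delta_{ij}}{u-x}]\,d_i(u)$, where we expand in powers of $u^{-1}$. Hence
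\begin{align}
[e_i[g],f_j[g']]&=-\delta_{ij}\cdot\big(\text{coefficient of $u^{-1}$ in }g(u)g'(u)h_i(u)\big),\label{e:R1}\\
h_i(u)f_j[g]&=f_j[g(x)\phi_{ij}(u-x)]\,h_i(u).\label{e:R2}
\end{align}

\subsection{The Shapovalov form}
A \emph{word} of degree $\beta$ is a pair $w=(\mathbf i,g)$, where $\mathbf i=(i_1,\dots,i_k)$ satisfies $\alpha_{i_1}+\dots+\alpha_{i_k}=\beta$ and $g\in\ZZ[x_1,\dots,x_k]$. The words of degree $\beta$ span the group $\cW_\beta:=\bigoplus_{\mathbf i}\ZZ[x_1,\dots,x_k]$. For $g=\prod_a g_a(x_a)$ put
\[
f_w:=f_{i_k}[g_k]\cdots f_{i_1}[g_1],\qquad e_w:=e_{i_1}[g_1]\cdots e_{i_k}[g_k],
\]
and extend linearly.

Suppose that we have any operators satisfying \eqref{e:R1} and \eqref{e:R2}, and a vector $v$ with $e_i[g]v=0$ and $h_i(u)v=H_i(u)v$ for scalar Laurent series $H_i(u)$. Moving the $e$'s and then the $h$'s to the right, we obtain
\[
e_wf_{w'}v=\langle w,w'\rangle_H\,v\qquad(w,w'\in\cW_\beta).
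\]
Here $\langle w,w'\rangle_H$ is a universal polynomial, with integer coefficients, in the coefficients of those $H_i(u)$ for which $\alpha_i$ occurs in $\beta$.

\begin{Lemma}\label{L:rank}
The dimension of $L_K(\lambda)_\beta$ is the rank over $K$ of the form $\langle\ ,\ \rangle_H$ on $\cW_\beta$, where $H_i(u)=u^{\sigma_i}\lambda_{i+1}(u)/\lambda_i(u)$. If $\lambda$ has integer coefficients, it follows that
\[
\dim L_\kk(\lambda)_\beta\leq\dim L_\CC(\lambda)_\beta,
\]
and that any finite lower bound for the right side is a lower bound for the left side for all but finitely many $p$.
\end{Lemma}
\begin{proof}
The space $L_K(\lambda)_\beta$ is spanned by the vectors $f_{w'}v$. A vector in it is nonzero if and only if it generates $L_K(\lambda)$. By the triangular decomposition, this happens if and only if it is not killed by all the $e_w$. The last assertions concern the rank of an integer matrix.
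\end{proof}

\subsection{Shuffle polynomials}\label{S:shuffle}
Until the end of Section~\ref{S:family} we take $n\geq3$ and $\beta=r\alpha_{n-2}+s\alpha_{n-1}$. We rename the indices $n-2$ and $n-1$ as $1$ and $2$, and call them \emph{colours}.

Take variables $z_1,\dots,z_r$ of colour $1$ and $y_1,\dots,y_s$ of colour $2$. For a word $w=(\mathbf i,g)$ of degree $\beta$ define
\begin{equation}\label{e:shuffle}
R_w:=\sum g(x_1,\dots,x_k)\prod_{a<b}\zeta_{i_bi_a}(x_b-x_a).
\end{equation}
The sum is over all orderings $x_1,\dots,x_k$ of the variables in which $x_a$ has colour $i_a$. This is an alternating polynomial divided by the Vandermonde determinants of the two colours. So $R_w$ lies in the ring $\Lambda$ of polynomials over $\ZZ$ which are symmetric in each colour. The ring $\Lambda$ acts on $\cW_\beta$ by multiplying $g$, and $R_{\theta w}=\theta R_w$ for $\theta\in\Lambda$.

\begin{Lemma}\label{L:wheel}
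The polynomial $R_w$ vanishes when $y_b=z_a$ and $y_{b'}=z_a-1$ for some $a$ and some $b\neq b'$.
\end{Lemma}
\begin{proof}
Take a general point of this locus, so that no denominator vanishes. We have $\zeta_{21}(0)=\zeta_{12}(1)=\zeta_{22}(-1)=0$. So a term of \eqref{e:shuffle} is zero unless $y_b$ precedes $z_a$, $z_a$ precedes $y_{b'}$, and $y_{b'}$ precedes $y_b$. No ordering does all three.
\end{proof}

\subsection{Generic highest weights}\label{S:generic}
Let $\Omega=\Omega_1\sqcup\Omega_2$ be a finite set. Choose elements $x_\omega$, for $\omega\in\Omega$, of a field of characteristic zero, such that no $x_\omega$ and no difference $x_\omega-x_{\omega'}$ with $\omega\neq\omega'$ is an integer. Put
\begin{equation}\label{e:H}
H_i(u):=u^{\sigma_i}\prod_{\omega\in\Omega_i}\frac{u-x_\omega-1}{u-x_\omega}\qquad(i=1,2).
\end{equation}

A \emph{box} is a pair $(i,x)$ consisting of a colour and a position. Each $\omega$ \emph{owns} a first box and a second box. These are $(1,x_\omega)$ and $(2,x_\omega-1)$ if $\omega\in\Omega_1$. They are $(2,x_\omega)$ and $(1,x_\omega)$ if $\omega\in\Omega_2$. A \emph{state} is a set $\tau$ of such boxes which contains the first box of $\omega$ whenever it contains the second. Let $\tau_2$ be the number of $\omega\in\Omega_2$ having both boxes in $\tau$, and define
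\begin{equation}\label{e:N}
N_\tau:=(-1)^{|\tau|+\tau_2}\ \frac{\prod'_{(i,x)\in\tau}H_i(x)}{\prod'_{(i,x)\neq(j,x')}\zeta_{ij}(x-x')}.
\end{equation}
The lower product is over ordered pairs of distinct boxes of $\tau$, and the primes mean that vanishing linear factors are omitted. Exactly $|\tau|$ factors are omitted, all from the denominator: one factor $x-x_\omega$ for each first box, and one factor $\zeta_{12}(1)$ or $\zeta_{21}(0)$ for each second box.

\begin{Proposition}\label{P:formula}
For $w,w'\in\cW_\beta$ we have
\[
\langle w,w'\rangle_H=\sum_\tau R_w(\tau)R_{w'}(\tau)N_\tau.
\]
The sum is over the states with $r$ boxes of colour $1$ and $s$ boxes of colour $2$, and $R_w(\tau)$ is the value of $R_w$ at the positions of the boxes.
\end{Proposition}
\begin{proof}
Put $H_i^\tau(u):=H_i(u)\prod_{(j,x')\in\tau}\phi_{ij}(u-x')$. With $\xi=u-x_\omega$, the contribution of $\omega$ to $(H_1^\tau,H_2^\tau)$ is as follows, according as $\tau$ contains $0$, $1$ or $2$ of its boxes:
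\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{llll}
\omega\in\Omega_1:\quad&\big(\frac{\xi-1}{\xi},\,1\big),&\big(\frac{\xi+1}{\xi},\,\frac{\xi}{\xi+1}\big),&\big(1,\,\frac{\xi+2}{\xi+1}\big);\\
\omega\in\Omega_2:&\big(1,\,\frac{\xi-1}{\xi}\big),&\big(\frac{\xi-1}{\xi},\,\frac{\xi+1}{\xi}\big),&\big(\frac{\xi+1}{\xi},\,1\big).
\end{array}
\]
So the poles of $H_i^\tau$ are simple. They lie at the positions of the boxes of colour $i$ which can be added to or removed from $\tau$ so as to give a state. If $\square=(i,x)$ can be added to $\tau$, put
\[
\mathsf f(\tau,\square):=\prod_{(j,x')\in\tau}\zeta_{ij}(x-x')\neq0,\qquad
\mathsf e(\tau,\square):=-\frac{\Res_{u=x}H_i^\tau(u)}{\mathsf f(\tau,\square)}.
\]
On the vector space with basis $\{v_\tau\}$ define $h_i(u)v_\tau:=H_i^\tau(u)v_\tau$ and
\[
f_i[g]v_\tau:=\sum_\square g(x)\,\mathsf f(\tau,\square)\,v_{\tau\cup\square},\qquad
e_i[g]v_\tau:=\sum_\square g(x)\,\mathsf e(\tau\setminus\square,\square)\,v_{\tau\setminus\square}.
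\]
The sums are over the addable, respectively removable, boxes $\square=(i,x)$.

Relation \eqref{e:R2} is immediate. We check \eqref{e:R1}. If $\square$ and $\square'$ have different owners and can both be added to $\tau$, then the definition of $\phi_{ij}$ gives
\[
\mathsf e(\tau\cup\square',\square)\,\mathsf f(\tau\cup\square,\square')=\mathsf e(\tau,\square)\,\mathsf f(\tau,\square').
\]
An addition and a removal with the same owner can follow one another only if they concern the same box. So $[e_i[g],f_j[g']]$ is diagonal, and is zero for $i\neq j$. For a removable box $\square=(i,x)$ we have $\Res_{u=x}H_i^\tau=-\Res_{u=x}H_i^{\tau\setminus\square}$, since $\phi_{ii}(0)=-1$. Hence, for $i=j$, the eigenvalue on $v_\tau$ is minus the sum of the residues of $gg'H_i^\tau$ at its finite poles. This is \eqref{e:R1}.

Next,
\[
\frac{\mathsf e(\tau,\square)}{\mathsf f(\tau,\square)}=-\Res_{u=x}\frac{H_i(u)}{\prod_{(j,x')\in\tau}\zeta_{ij}(u-x')\zeta_{ji}(x'-u)}=\frac{N_{\tau\cup\square}}{N_\tau}.
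\]
Indeed, the vanishing factor is $x-u$ when $\square$ is the second box of an element of $\Omega_2$, and $u-x$ otherwise. Therefore $e_i[g]$ and $f_i[g]$ are adjoint for the diagonal form with $(v_\tau,v_\tau)=N_\tau$. Thus $\langle w,w'\rangle_H=(f_wv_\emptyset,f_{w'}v_\emptyset)$.

Finally, $f_wv_\emptyset=\sum_\tau R_w(\tau)v_\tau$. The coefficient of $v_\tau$ is the part of the sum \eqref{e:shuffle} in which each first box precedes the corresponding second box, and every other term contains $\zeta_{12}(1)$ or $\zeta_{21}(0)$.
\end{proof}

\section{A family of highest weights}\label{S:family}

\subsection{The construction}\label{S:data}
Let $M\geq2$, and let $\bk=(k_1,\dots,k_M)\in\{1,2,3\}^M$ have even sum. Define $I(\bk)$ to be the number of sequences $t_1,\dots,t_{M+1}$ in $\{0,1,2,3\}$ such that $t_1=t_{M+1}=0$ and
\begin{equation}\label{e:paths}
|t_{j+1}-k_j|\leq t_j\leq t_{j+1}+k_j,\qquad t_j\equiv t_{j+1}+k_j\pmod 2\qquad(1\leq j\leq M).
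\end{equation}
Put $\kappa_j:=k_j+\dots+k_M$, and
\[
S_j:=\{7j-4,\ 7j-3,\ 7j-2,\ 7j-1+k_j\},\qquad S:=S_1\sqcup\dots\sqcup S_M.
\]
Every element of $S_j$ is smaller than every element of $S_{j+1}$. We now define four sequences of integers. For $1\leq j\leq M$ let
\[
r_j:=2,\qquad s_j:=4j,\qquad b_j:=7j-2,\qquad
a_j:=\begin{cases}\kappa_1/2+2&\text{if }j=1,\\ \lfloor(\kappa_j+3)/2\rfloor+2&\text{if }j>1.\end{cases}
\]
For $1\leq i\leq4M$ let $s_{M+i}:=4M-i$, and let $b_{M+i}$ be the $i$th largest element of $S$. All other terms are zero. Then $r:=\sum r_j=2M$ and $s:=\sum s_j=10M^2$. We take $\beta=r\alpha_{n-2}+s\alpha_{n-1}$ with these values.

Write the following two rational functions in lowest terms, with monic numerators and denominators:
\begin{equation}\label{e:AB}
\prod_j\Big(\frac{u+j-1}{u+j}\Big)^{a_j}=\frac{A^+(u)}{A^-(u)},\qquad
\prod_j\Big(\frac{u+j}{u+j+1}\Big)^{b_j}=\frac{B^+(u)}{B^-(u)}.
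\end{equation}
The products telescope and both sequences are unimodal. So $A^\pm$ have degree $\max a_j\leq 3M/2+2$, and $B^\pm$ have degree $\max b_j\in[7M,7M+2]$. Put $l_0:=\max a_j+\max b_j$ and
\[
\lambda^\bk:=u^{-l_0}\big(A^-B^-,\ A^+B^-,\ A^+B^+\big).
\]
This triple has level $l_0$ and integer parameters in $[0,5M+1]$, and $7M\leq l_0\leq11M$.

\begin{Theorem}\label{T:drop}
Let $\lambda$ be a highest weight for $Y_n(\sigma)$ with integer coefficients whose last three components are $\lambda^\bk$. Suppose that $I(\bk)\neq0$, that $p$ divides $I(\bk)$, and that $p>5M+1$. Then
\[
\dim L_\kk(\lambda)_\beta<\dim L_\CC(\lambda)_\beta<\infty.
\]
\end{Theorem}

The proof is given in Subsection~\ref{S:proof}. We shall find an orthogonal summand of the Shapovalov form which has rank one, with value $I(\bk)$ up to a unit. The next subsection accounts for the rank, and the one after it for the value.

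\subsection{The order of vanishing}
The choice $s_j=4j$ was made in order to apply the following lemma.

\begin{Lemma}\label{L:order}
Let $\cZ_j$ and $\cY_j$, for $j\in\ZZ$, be disjoint sets of variables, almost all empty. Suppose that their sizes $r_j$ and $s_j$ satisfy $s_j-s_{j-1}\geq r_j+r_{j+1}$ whenever $r_j>0$. Put
\[
\Pi:=\prod_j\prod_{y\in\cY_{j-1},\,z\in\cZ_j}(y-z),\qquad m:=\deg\Pi=\sum_jr_js_{j-1}.
\]
Let $R\neq0$ be a homogeneous polynomial over $\QQ$ in these and possibly other variables. Assume that $R$ vanishes on $y=z=y'$ for all $j$ and all $y\in\cY_{j-1}$, $z\in\cZ_j$, $y'\in\cY_j$. Then $\deg R\geq m$, and equality holds only if $R\in\QQ\Pi$.
\end{Lemma}
\begin{proof}
We use induction on $\sum r_j$. If $R$ is divisible by $\Pi$ there is nothing to prove. Otherwise $R|_{z=y}\neq0$ for some $y\in\cY_{j-1}$ and $z\in\cZ_j$. By assumption,
\[
R|_{z=y}=R'\prod_{y'\in\cY_j}(y-y')
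\]
for a polynomial $R'$. Remove $z$ from $\cZ_j$ and $y$ from $\cY_{j-1}$, and regard $y$ as an extra variable. The inequalities still hold; for the index $j-1$ both sides decrease by one. The polynomial $R'$ satisfies the remaining vanishing conditions, because the product above is not identically zero on any of the subspaces concerned. The number $m$ decreases by $s_{j-1}+r_j-1$. So
\[
\deg R\geq s_j+m-(s_{j-1}+r_j-1)>m.\qedhere
\]
\end{proof}

\subsection{A sum over subsets}
Take disjoint sets $\cA_j$ and $\cB_j$ of sizes $a_j$ and $b_j$, and an indeterminate $\epsilon_\omega$ for each element $\omega$ of their union. For two subsets of this union write
\[
\cR(\cX,\cX'):=\prod_{\omega\in\cX,\ \omega'\in\cX'}(\epsilon_\omega-\epsilon_{\omega'}).
\]
We shall evaluate the homogeneous rational function
\begin{equation}\label{e:sum}
J:=\sum\ \prod_j\frac{\cR(\cZ_j,\cA_{j+1}\setminus\cZ_{j+1})}{\cR(\cZ_j,\cA_j\setminus\cZ_j)}\cdot\frac{\cR(\cY_j,\cC_{j+1}\setminus\cY_{j+1})}{\cR(\cY_j,\cC_j\setminus\cY_j)}.
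\end{equation}
The sum is over all choices of subsets $\cZ_j\subseteq\cA_j$ of size $r_j$ and $\cY_j\subseteq\cC_j:=\cB_j\sqcup\cZ_j$ of size $s_j$.

We identify symmetric polynomials in $k$ variables with the $k$th exterior power of the polynomials in $x$, by
\[
g_1\wedge\dots\wedge g_k=\det(g_a(y_b))/\det(y_b^{a-1}).
\]
The coefficients may involve the $\epsilon_\omega$. Let $\cC$ be a set of $d$ indices, and put $P_\cC(x):=\prod_{\omega\in\cC}(x-\epsilon_\omega)$. For a symmetric polynomial $G$ in $k'\leq d$ variables define
\[
(T_\cC^{k,k'}G)(y_1,\dots,y_k):=\sum_{\cX\subseteq\cC,\ |\cX|=k'}G(\cX)\,\frac{P_{\cC\setminus\cX}(y_1)\cdots P_{\cC\setminus\cX}(y_k)}{\cR(\cX,\cC\setminus\cX)},
\]
where $G(\cX)$ is the value of $G$ at the $\epsilon_\omega$ with $\omega\in\cX$.

\begin{Lemma}\label{L:T}
Let $\overline G$ be obtained from $G$ by replacing each wedge factor by its remainder modulo $P_\cC$.
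\begin{itemize}
\item[(1)] If $k\geq k'$, then $T_\cC^{k,k'}G=\overline G\wedge P_\cC\wedge xP_\cC\wedge\dots\wedge x^{k-k'-1}P_\cC$.
\item[(2)] If $k<k'$, then $T_\cC^{k,k'}G$ is obtained by expanding $\overline G$ in increasing wedges of powers of $x$, keeping the terms which end in $x^{d-k'+k}\wedge\dots\wedge x^{d-1}$, and deleting that ending.
\end{itemize}
In particular $T_\cC^{k,k'}$ introduces no denominators, and its output is symmetric in $\cC$ if its input is.
\end{Lemma}
\begin{proof}
Both sides are linear and depend only on $\overline G$. For $\cX\subseteq\cC$ of size $k'$ put $P=P_{\cC\setminus\cX}$ and
\[
G_\cX:=P\wedge xP\wedge\dots\wedge x^{k'-1}P=P(y_1)\cdots P(y_{k'}).
\]
Then $G_\cX(\cX')$ is $\cR(\cX,\cC\setminus\cX)$ for $\cX'=\cX$, and is zero for the other subsets $\cX'$. So, over the field of fractions, the $G_\cX$ form a basis for the $k'$th exterior power of the polynomials of degree less than $d$. Moreover
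\[
T_\cC^{k,k'}G_\cX=P\wedge xP\wedge\dots\wedge x^{k-1}P.
\]
This agrees with (1) because $P_\cC/P$ is monic of degree $k'$. It agrees with (2) because $x^aP$ is monic of degree $d-k'+a$.
\end{proof}

\begin{Proposition}\label{P:value}
The function $J$ is a polynomial, and its value at $\epsilon=0$ is $I(\bk)$. Hence, if $I(\bk)\neq0$, then $J$ has degree zero and $J=I(\bk)$.
\end{Proposition}
\begin{proof}
Fix the sets $\cZ_j$. The sum over the $\cY_j$ of the product of the second fractions in \eqref{e:sum} is
\[
J':=T_{\cC_1}^{0,s_1}\,T_{\cC_2}^{s_1,s_2}\cdots T_{\cC_{5M}}^{s_{5M-1},0}(1).
\]
By Lemma~\ref{L:T} this is a polynomial, symmetric in each $\cZ_j$. The sum over the $\cZ_j$ is of the same kind, so $J$ is a polynomial. We may therefore put $\epsilon_\omega=0$ first for $\omega\in\bigcup\cB_j$, and afterwards for $\omega\in\bigcup\cA_j$.

After the first specialisation, $P_{\cC_j}=x^{b_j}$ for $j>M$. Each of the operators with $j>M$ adds one variable. They are applied in the order $j=5M,\dots,M+1$, in which $b_j$ runs through $S$ increasingly. By Lemma~\ref{L:T}(1) they produce the increasing wedge $\bigwedge_{d\in S}x^d$.

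Now let $j\leq M$, and suppose that we have reached the increasing wedge over $S_1\sqcup\dots\sqcup S_j$. We have $P_{\cC_j}=x^{7j-2}P_{\cZ_j}$, of degree $7j$. Only the last factor of the wedge needs to be reduced, and
\[
x^{7j-1+k_j}\equiv\mathsf h_{k_j}(\cZ_j)\,x^{7j-1}+(\text{a multiple of }x^{7j-2})\pmod{P_{\cC_j}},
\]
where $\mathsf h_k$ is the complete symmetric polynomial. The second term disappears, because $x^{7j-2}$ is already a factor. By Lemma~\ref{L:T}(2), the next operator deletes $x^{7j-4}\wedge\dots\wedge x^{7j-1}$. It leaves $\mathsf h_{k_j}(\cZ_j)$ times the wedge over $S_1\sqcup\dots\sqcup S_{j-1}$. Thus $J'=\prod_{j=1}^M\mathsf h_{k_j}(\cZ_j)$, and
\[
J|_{\epsilon=0}=T_{\cA_1}^{0,2}\,\mathsf h_{k_1}\,T_{\cA_2}^{2,2}\,\mathsf h_{k_2}\cdots T_{\cA_M}^{2,2}\,\mathsf h_{k_M}(1),
\]
with $P_{\cA_j}=x^{a_j}$ and with $\mathsf h_k$ acting by multiplication.

We use the basis of Schur polynomials $x^b\wedge x^{a+1}$, where $a\geq b\geq0$. By Pieri's rule, multiplication by $\mathsf h_{k_j}$ takes the basis element with $a-b=t_{j+1}$ to the sum of those with $a-b=t_j$, for all $t_j$ satisfying \eqref{e:paths}. After this multiplication the degree is $a+b=\kappa_j$. For $j>1$ the operator $T_{\cA_j}^{2,2}$ fixes the basis elements with $a+1<a_j$ and kills the others. By the choice of $a_j$, it fixes precisely those with $a-b\leq3$. Finally, $T_{\cA_1}^{0,2}$ extracts the coefficient of the element with $a=b=a_1-2=\kappa_1/2$. The result is $I(\bk)$.
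\end{proof}

\subsection{Proof of Theorem~\ref{T:drop}}\label{S:proof}
Let $\cO:=\ZZ_{(p)}$, and extend the scalars of $\cW_\beta$ and $\Lambda$ to $\cO$. Let $\langle\ ,\ \rangle$ be the form of Lemma~\ref{L:rank} for $\lambda$. The two series which define it are those in \eqref{e:AB}, multiplied by powers of $u$.

We deform it over $\QQ(\epsilon)((t))$. In Subsection~\ref{S:generic} take $\Omega_1=\bigsqcup\cA_j$, $\Omega_2=\bigsqcup\cB_j$ and
\[
x_\omega=-j+t\epsilon_\omega\quad(\omega\in\cA_j),\qquad x_\omega=-j-1+t\epsilon_\omega\quad(\omega\in\cB_j).
\]
Then $\langle w,w'\rangle_H$ is a polynomial in $t$ with constant term $\langle w,w'\rangle$. Proposition~\ref{P:formula} shows that $\langle\ ,\ \rangle$ is symmetric, that it has finite rank, and that $\Lambda$ acts by self-adjoint operators.

The \emph{type} of a state is the pair of multisets formed by the positions, at $t=0$, of its boxes of each colour. These positions are integers in $[-5M-1,-1]$. Let $\mathbf v$ be the type with $r_j$ boxes of colour $1$ at $-j$ and $s_j$ boxes of colour $2$ at $-j-1$, for all $j$.

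\smallskip
\emph{Step 1: isolating the type $\mathbf v$.} For a type $\mathbf v'$ with $r$ and $s$ boxes of the two colours, let $\mathfrak a_{\mathbf v'}$ be the kernel of the evaluation map $\Lambda\to\cO$. Since $p>5M+1$, distinct types remain distinct modulo $p$. They are then separated modulo $p$ by an elementary symmetric polynomial, so these ideals are pairwise comaximal. Choose $d$ larger than the order of the pole of every $N_\tau$ at $t=0$. Choose $\theta\in\Lambda$ with $\theta\in1+\mathfrak a_{\mathbf v}^d$ and $\theta\in\mathfrak a_{\mathbf v'}^d$ for all $\mathbf v'\neq\mathbf v$. By Proposition~\ref{P:formula} we have $\langle w,\theta^2w'\rangle=\langle w,\theta w'\rangle$, and this is the coefficient of $t^0$ in
\begin{equation}\label{e:local}
\sum_{\tau\text{ of type }\mathbf v}R_w(\tau)R_{w'}(\tau)N_\tau.
\end{equation}

\smallskip
\emph{Step 2: the leading term of $R_w(\tau)$.} Expand $R_w$ about the point $\mathbf v$. Group the local coordinates of colour $1$ at $-j$ into a set $\cZ_j$, and those of colour $2$ at $-j-1$ into a set $\cY_j$. By Lemma~\ref{L:wheel}, each homogeneous component satisfies the vanishing conditions of Lemma~\ref{L:order}. The inequalities of that lemma hold too. Hence
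\[
R_w=c(w)\,\Pi+(\text{terms of degree}>m),
\]
where $c(w)\in\cO$ because $\Pi$ has a coefficient $\pm1$.

For a state $\tau$ of type $\mathbf v$, we now let $\cZ_j$ and $\cY_j$ denote the sets of owners of the corresponding boxes. Thus $\cZ_j\subseteq\cA_j\sqcup\cB_{j-1}$ and $\cY_j\subseteq\cB_j\sqcup\cA_j$, and
\[
R_w(\tau)=t^m\Big(c(w)\prod_j\cR(\cY_j,\cZ_{j+1})+O(t)\Big).
\]
An element of $\cZ_{j+1}\cap\cB_j$ owns a second box, so it also lies in $\cY_j$, and the product vanishes. The states for which this does not happen are exactly those with $\cZ_j\subseteq\cA_j$ and $\cY_j\subseteq\cB_j\sqcup\cZ_j$ for all $j$. They index the sum \eqref{e:sum}, and they have $\tau_2=0$.

\smallskip
\emph{Step 3: the leading term of $N_\tau$.} Each linear factor in \eqref{e:N} is an integer, of absolute value at most $5M+1$, plus a multiple of $t$. The list of these integers depends only on the type of $\tau$, and so does the number of omitted factors. So all the $N_\tau$ of type $\mathbf v$ have the same order in $t$. For the states indexing \eqref{e:sum}, collecting the factors whose integer is zero shows that the leading coefficient of $N_\tau$ is
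\[
\varkappa\prod_j\frac{\cR(\cZ_j,\cA_{j+1})\,\cR'(\cZ_j,\cZ_j)}{\cR'(\cZ_j,\cA_j)\,\cR(\cZ_j,\cZ_{j+1})}\cdot
\frac{\cR(\cY_j,\cB_{j+1})\,\cR'(\cY_j,\cY_j)}{\cR'(\cY_j,\cB_j)\,\cR(\cY_j,\cY_{j+1})}\cdot
\frac{1}{\cR(\cY_j,\cZ_{j+1})\,\cR'(\cY_j,\cZ_j)}.
\]
Here $\cR'$ is $\cR$ with the zero factors omitted. The first fraction comes from $H_1$ and $\zeta_{11}$, the second from $H_2$ and $\zeta_{22}$, and the third from $\zeta_{21}$ and $\zeta_{12}$. The constant $\varkappa$ collects the signs and the nonzero integers. It is independent of $\tau$, and it is a unit of $\cO$.

Multiplying by $\prod_j\cR(\cY_j,\cZ_{j+1})^2$ gives $\varkappa$ times the summand of \eqref{e:sum}. Each factor which contributes a power of $t$ also contributes one to the degree in $\epsilon$. So \eqref{e:local} is $t^{\deg J}(\varkappa\,c(w)c(w')J+O(t))$, and Proposition~\ref{P:value} yields
\begin{equation}\label{e:rankone}
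\langle w,\theta w'\rangle=\varkappa\,c(w)\,c(w')\,I(\bk).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Let $w$ be the word with $g=1$ in which all letters of colour $1$ come first. The sum of $\prod_{a<b}\zeta_{ii}(x_b-x_a)$ over all orderings of $k$ variables is $k!$. Indeed, it is a polynomial of degree at most zero, and its part of degree zero is $k!$. So $R_w=r!\,s!\prod_{a,b}(y_b-z_a)$, and $c(w)\neq0$. By \eqref{e:rankone}, $\langle w,\theta w\rangle\neq0$.

Let $\overline\cW$ be the quotient of $\cW_\beta$ by the radical of the form. Pairing with a maximal linearly independent subset embeds it in a free $\cO$-module of finite rank. So $\overline\cW$ is free, and its rank is $\dim L_\CC(\lambda)_\beta$ by Lemma~\ref{L:rank}. The element $\theta$ acts on $\overline\cW$ as a self-adjoint idempotent. Thus $\theta\overline\cW$ is a nonzero orthogonal direct summand. By \eqref{e:rankone} the form on it takes values in $p\cO$. The rank of the form therefore drops modulo $p$, and Lemma~\ref{L:rank} completes the proof.\qed

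\section{Representations of $Y_n$}\label{S:yangian}
We return to the usual numbering of the simple roots.

\subsection{Choosing the sequence}
Suppose that $(k_M,k_{M-1},\dots,k_1)$ is a concatenation of blocks $(2)$ and $(1,3)$. We count the paths \eqref{e:paths} starting from $t_{M+1}=0$. At the end of each block the path is at $0$ or $2$. Let $x_0$ and $x_2$ be the numbers of ways to be there.

A step $k_j=2$ takes $(x_0,x_2)$ to $(x_2,x_0+x_2)$. A step $k_j=1$ gives $x_0+x_2$ paths at $1$ and $x_2$ paths at $3$, and a subsequent step $3$ gives $(x_2,x_0+2x_2)$. So the two blocks act on the column vector $(x_0,x_2)^{\mathsf T}$ by
\[
\Phi=\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad\Psi=\begin{pmatrix}0&1\\1&2\end{pmatrix},
\]
and $I(\bk)$ is the top left entry of the corresponding product. Every product of these two matrices arises.

\begin{Lemma}\label{L:choice}
There is a constant $C$ such that, for every prime $p$, some sequence $\bk$ of length $2\leq M\leq C\log p$ has even sum and has $I(\bk)$ a positive multiple of $p$.
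\end{Lemma}
\begin{proof}
For $X\subseteq\mathbb P^1(\FF_p)$ and $g\in\mathrm{GL}_2(\ZZ)$ write $\partial_g(X):=|gX\setminus X|$. Then $\partial_{g^{-1}}=\partial_g$ and $\partial_{gh}\leq\partial_g+\partial_h$. Let $U_\pm$ be the two elementary matrices. Selberg's theorem implies that the Schreier graphs of $\mathrm{SL}_2(\ZZ)$ on $\mathbb P^1(\FF_p)$ are expanders \cite[Theorem 4.4.2]{Lub94}. That is, there is $\eta>0$, independent of $p$, such that
\[
\partial_{U_+}(X)+\partial_{U_-}(X)\geq\eta|X|\qquad\text{whenever }|X|\leq(p+1)/2.
\]
We have $U_+=\Phi^{-1}\Psi$ and $U_-=\Psi\Phi^{-1}$. So, for such $X$, both $X\cup\Phi X\cup\Psi X$ and $X\cup\Phi^{-1}X\cup\Psi^{-1}X$ have at least $(1+\eta/4)|X|$ elements.

Consider the points which can be reached from $[1:1]$ by $\Phi$ and $\Psi$, and the points from which $[0:1]$ can be reached. After $O(\log p)$ steps each of these sets contains more than half of $\mathbb P^1(\FF_p)$, so they meet. Hence some product $g$ of $O(\log p)$ factors $\Phi,\Psi$ takes $[1:1]$ to $[0:1]$. Now $\Phi^2(1,0)^{\mathsf T}=(1,1)^{\mathsf T}$, and both matrices preserve positivity of the coordinates. So the top left entry of $g\Phi^2$ is a positive multiple of $p$.
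\end{proof}

For the rest of the paper we put $c:=1/(11C)$.

\subsection{Reduction modulo $p$}

\begin{Theorem}\label{T:yangian}
Let $n\geq3$ and $l<p<e^{cl}$. Then $Y_n$ has a highest weight $\lambda$ of level $l$, with integer parameters in $[0,l]$, such that
\[
\dim L_\kk(\lambda)<\dim L_\CC(\lambda)<\infty.
\]
\end{Theorem}
\begin{proof}
Choose $\bk$ as in Lemma~\ref{L:choice}. Then $l_0\leq11M<l$ and $5M+1\leq l<p$. Let the last three components of $\lambda$ be $\lambda^\bk$, and let $\lambda_i=\lambda_{n-2}$ for $i<n-2$. Adding parameters equal to zero, we may regard $\lambda$ as having level $l$.

By \eqref{e:AB}, each $\lambda_i(u)/\lambda_{i+1}(u)$ has the form $P_i(u+1)/P_i(u)$ for a monic polynomial $P_i$. So $L_\CC(\lambda)$ is finite dimensional, by Drinfeld's theorem \cite[\S3.4]{Mol07}. Now apply Lemma~\ref{L:rank} in every degree, and Theorem~\ref{T:drop} in degree $\beta$.
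\end{proof}

\begin{Remark}
The condition $n\geq3$ is necessary. Let $\lambda$ be a highest weight for $Y_2$ of any level, with integer parameters in $[0,b]$, such that $L_\CC(\lambda)$ is finite dimensional. Number the parameters so that $\gamma_{1,k}-\gamma_{2,k}$ is the least non-negative number among the $\gamma_{1,i}-\gamma_{2,j}$ with $i,j\geq k$. If $p>2b$, it is also their least non-negative residue modulo $p$. By \cite[\S3.3]{Mol07} and \cite[\S3.2]{CHT24}, both $L_\CC(\lambda)$ and $L_\kk(\lambda)$ then have dimension $\prod_k(\gamma_{1,k}-\gamma_{2,k}+1)$.
\end{Remark}

\begin{Example}
For $\bk=(2,\dots,2)$, the number $I(\bk)$ is the Fibonacci number $F_{M-1}$, and $l_0=8M+3$. For $M=18$ we get the prime $F_{17}=1597$. So $\lambda^\bk$ is a highest weight for $Y_3$ of level $147$, with parameters in $[0,91]$, whose simple module is smaller in characteristic $1597$ than in characteristic zero.
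\end{Example}

\section{Applications: Lusztig's formula for the general linear algebra}\label{S:gl}
We shall compare different characteristics. So let $q$ be a prime, let $\kk_q$ be an algebraically closed field of characteristic $q$, and put $\fg:=\gl_N(\kk_q)$.

\subsection{Baby Verma modules}
Fix a partition $\pi_1\leq\dots\leq\pi_n$ of $N$. Arrange $1,\dots,N$ in order along left justified rows of lengths $\pi_1,\dots,\pi_n$, starting from the top. Let $e$ be the sum of the matrix units $e_{a,a+1}$ with $\row(a)=\row(a+1)$, and put $\chi:=\operatorname{tr}(e\,\cdot\,)$. Every nilpotent $q$-character is conjugate to one of these. We grade $\fg$ and $U_\chi(\fg)$ by $\ZZ^n$, with $\deg e_{a,b}=\varepsilon_{\row(a)}-\varepsilon_{\row(b)}$.

Let $W_\pi\subseteq W=S_N$ be the row stabiliser. Put $\rho:=(0,-1,\dots,1-N)$ and $d_\pi:=\sum_i\binom{\pi_i}{2}$. For $\mu\in\ZZ^N$ let $\overline\mu\in\ZZ^n$ be its vector of row sums. Let $Z(\mu)$ be the baby Verma module induced from the upper triangular matrices, graded so that its generator has degree $\overline\mu$.

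Since $\chi$ has standard Levi form, we have the following facts \cite[\S\S10--11]{Jan97}. The module $Z(\mu)$ has a simple head $L(\mu)$, and every simple module arises in this way. Forgetting the gradings, $L(\mu)\cong L(\mu')$ if and only if $\mu'\in W_\pi\cdot\mu+q\ZZ^N$, for the dot action. The component of $Z(\mu)$ of degree $\overline\mu$ has dimension $q^{d_\pi}$, and it maps isomorphically to the same component of $L(\mu)$.

For $\nu\in\ZZ^N$ choose a set $\cP$ of representatives for the $W_\pi$-orbits in $W\cdot\nu$, and define the matrix of graded multiplicities
\[
D_q(\nu):=\big([Z(\mu):L(\mu')]\big)_{\mu,\mu'\in\cP}.
\]
Suppose that $q>N$, and that the entries of $\nu+\rho$ lie in an interval of length less than $q$. Then $W\cdot\nu$ meets the closure of the fundamental alcove. Lusztig's formula \cite[13.17]{Lus97}, together with the translation principle \cite{Jan00} when $\nu$ is singular, expresses $D_q(\nu)$ in terms which do not involve $q$. By \cite{BM13} the formula is correct for $q\gg0$. So it fails at any prime $p$ in this range for which $D_p(\nu)$ differs from $D_q(\nu)$ for all large $q$.

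\subsection{Restricted finite $W$-algebras}\label{S:W}
Put $\sigma_i:=\pi_{i+1}-\pi_i$. Let $\fm$ be spanned by the $e_{a,b}$ with $\col(b)<\col(a)$, and let $\fm_\chi:=\{x-\chi(x);\ x\in\fm\}$. We need the following results.
\begin{itemize}
\setlength{\itemsep}{4pt}
\item[(W1)] Every $U_\chi(\fg)$-module $V$ is free over the local algebra $U_\chi(\fm)$. The functor $V\mapsto V^{\fm_\chi}$ is an equivalence onto the category of modules for the restricted finite $W$-algebra \cite{Pre02}, \cite[Theorem 2.4]{GT21}.
\item[(W2)] The restricted finite $W$-algebra is a finite dimensional quotient of $Y_n(\sigma)$, compatibly with the $\ZZ^n$-gradings \cite[Theorem 1.1 and \S5]{GT21}.
\item[(W3)] For integers $\gamma=(\gamma_{i,k})$, with $1\leq k\leq\pi_i$, put $\lambda_i^\gamma(u):=\prod_k(1+\gamma_{i,k}u^{-1})$. Then $L_{\kk_q}(\lambda^\gamma)$ is a simple module for this quotient. Let $V(\gamma)$ be the corresponding simple $U_\chi(\fg)$-module. It has the Harish-Chandra central character of any weight $\nu$ such that the entries of $\nu+\rho$ are the numbers $\gamma_{i,k}-i+1$. See \cite[\S4 and Lemma 5.6]{GT21} and \cite[\S6]{BK08}.
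\end{itemize}
A different normalisation in (W3) would add one constant to all the entries, and this does not affect what follows.

By (W1), $\dim V(\gamma)=q^{\dim\fm}\dim L_{\kk_q}(\lambda^\gamma)$. Theorem~\ref{T:yangian} and Lemma~\ref{L:rank} therefore give the following.

\begin{Corollary}
Let $\chi$ have Jordan type $(l,l,l)$, and let $l<p<e^{cl}$. There are integers $\gamma_{i,k}\in[0,l]$ such that
\[
\dim V(\gamma)=q^{9l(l-1)/2}\dim L_\CC(\lambda^\gamma)
\]
for all but finitely many primes $q$, while for $q=p$ the left side is strictly smaller.
\end{Corollary}

The Example above gives the same conclusion for $l=147$ and $p=1597$.

\subsection{The multiplicities}
We now pass from the simple modules $V(\gamma)$ to the matrices $D_q(\nu)$. By summing over a central character we avoid having to match the labels $\gamma$ with the labels $\mu$.

\begin{Theorem}\label{T:lusztig}
Let $n\geq3$, and let $p$ be a prime with $N^2<p<e^{c\pi_{n-2}}$. Then there is a weight $\nu\in\ZZ^N$, with the entries of $\nu+\rho$ in an interval of length at most $N$, such that
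\[
D_p(\nu)\neq D_q(\nu)\qquad\text{for all sufficiently large primes }q.
\]
In particular, Lusztig's formula fails for $U_\chi(\gl_N(\kk))$.
\end{Theorem}
\begin{proof}
Choose $\bk$ as in Lemma~\ref{L:choice}. Then $7M\leq l_0\leq11M<\pi_{n-2}$, and so $N\geq21M+n-3$. Filling up with zeros, we obtain integers $\gamma^0_{i,k}\in[0,5M+1]$ with $\lambda^{\gamma^0}=(1,\dots,1,\lambda^\bk)$. Let $\nu$ correspond to $\gamma^0$ as in (W3). The entries of $\nu+\rho$ lie in an interval of length $5M+n\leq N$. Since $M\leq N/21$ and $\pi_n+n\leq N+1$, we have
\begin{equation}\label{e:bound}
10M^2+\pi_n(5M+n)<N^2.
\end{equation}
In the rest of the proof $q$ is any prime larger than $N^2$.

Let $\beta$ be as in Subsection~\ref{S:data}. Let $\mathcal Q$ be the quotient of $\QQ[e^{-\alpha_1},\dots,e^{-\alpha_{n-1}}]$ by the span of the $e^{-\beta'}$ with $\beta'\not\leq\beta$. For a graded module $V$ with a largest degree $\delta$, put
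\[
\ch V:=\sum_{\beta'}(\dim V_{\delta-\beta'})\,e^{-\beta'}\in\mathcal Q.
\]
The grading on a simple module is unique up to a shift, so $\ch V$ makes sense for ungraded simple modules. Define
\[
\Sigma_q:=q^{-d_\pi}\sum_V\ch V,
\]
where $V$ runs over the simple $U_\chi(\fg)$-modules with the central character of $\nu$. These are the $L(\mu)$ with $\mu\in\cP$, each taken once. We shall show that $\Sigma_q$ is determined by $D_q(\nu)$, and that $\Sigma_p\neq\Sigma_q$ for large $q$.

As $q>10M^2$, we have $e^{-q\alpha}=0$ in $\mathcal Q$ for every positive root $\alpha$ of $\gl_n$. The PBW theorem therefore gives
\[
\ch Z(\mu)=q^{d_\pi}\Theta,\qquad\ch U_\chi(\fm)=q^{d_\pi}\Theta',
\]
where $\Theta$ and $\Theta'$ are products of factors $(1-e^{-\alpha})^{-1}$. They are units of $\mathcal Q$ and do not depend on $q$ or $\mu$.

Let $\mu\in\cP$. A graded composition factor of $Z(\mu)$ is a shift of some $L(\mu')$ with $\mu'\in\cP$. Its largest degree $\delta$ satisfies $\delta\leq\overline\mu$. The identity matrix of the $i$th diagonal block acts on the component of $Z(\mu)$ of degree $\delta$ by the scalar $\delta_i$, so $\delta\equiv\overline{\mu'}\pmod q$. This factor contributes to $\ch Z(\mu)$ only if $\overline\mu-\delta\leq\beta$. In that case the coordinates of $\delta-\overline{\mu'}$ are bounded in absolute value by the left side of \eqref{e:bound}, and so $\delta=\overline{\mu'}$. Hence
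\[
\Theta=\sum_{\mu'\in\cP}[Z(\mu):L(\mu')]\;e^{\overline{\mu'}-\overline\mu}\;q^{-d_\pi}\ch L(\mu')\qquad(\mu\in\cP).
\]
This system of equations is unitriangular. So $D_q(\nu)$ determines every $q^{-d_\pi}\ch L(\mu')$, and hence $\Sigma_q$, in a way which does not involve $q$.

Let $\Gamma$ be the set of integer arrays $\gamma$, up to permutations within rows, which give the same multiset $\{\gamma_{i,k}-i+1\}$ as $\gamma^0$. Then $|\Gamma|=|\cP|$. The highest weights $\lambda^\gamma$ are distinct modulo $q$, so the $V(\gamma)$ are pairwise non-isomorphic. By (W3) they are all the simple modules with the central character of $\nu$. By (W1) and (W2), $\ch V(\gamma)=\ch U_\chi(\fm)\cdot\ch L_{\kk_q}(\lambda^\gamma)$. Therefore the coefficient of $e^{-\beta}$ in $\Sigma_q/\Theta'$ is
\[
\sum_{\gamma\in\Gamma}\dim L_{\kk_q}(\lambda^\gamma)_\beta.
\]
By Lemma~\ref{L:rank}, each term is at least as large for $q\gg0$ as it is for $q=p$. By Theorem~\ref{T:drop} and the same lemma, the term $\gamma=\gamma^0$ is strictly larger. So $\Sigma_p\neq\Sigma_q$ for $q\gg0$, and consequently $D_p(\nu)\neq D_q(\nu)$.
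\end{proof}

We have not tried to optimise the constant $c$, and we do not know the true growth rate of the largest exceptional prime for Jordan type $(l,l,l)$.

\end{document}
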